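\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{notns}[thm]{Notations}

\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\numberwithin{equation}{section}

\newcommand{\set}[2]{\left\{\, #1 \;\middle|\; #2 \,\right\}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\GD}{G^{\cD}}

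\title{The topological centre of the distal compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topological centre of the distal compactification of a $\sigma$-compact locally compact group $G$ is shown to be the canonical image of $G$. This solves, for all countable groups, a problem of Filali that was answered by Glasner for $G=\Z$. Left translation by any other element is not even Borel measurable. When $G$ is second countable, the Ellis group of a suitable metrisable minimal distal system already has the smallest possible topological centre. It is also proved that $\sigma$-compactness cannot be dropped: every minimal distal action of the discrete group $\Alt(5)^{\N}$ is equicontinuous, and its distal compactification is the compact topological group $\Alt(5)^{\beta\N}$.
\end{abstract}

\maketitle

\section{Introduction}

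This paper is concerned with the problem of deciding which elements of the Ellis group of a distal system are continuous. In such a group all right translations are continuous, and the elements whose left translations are also continuous form the \emph{topological centre}. It contains the image of the acting group, but it can be much larger. It is the whole Ellis group when the system is equicontinuous. For a minimal skew product
\[
(x,y)\mapsto (ax,xy)
\]
on the $2$-torus, and for its analogues on other finite-dimensional tori, it contains a circle (Namioka \cite{namioka}, Jabbari and Namioka \cite{jabnam}). Each locally compact group $G$ has a largest Ellis group of this kind, the \emph{distal compactification} $\GD$, and Filali asked for its topological centre when $G$ is discrete. The problem is recorded by Glasner in \cite{glasner}, where it is proved that the topological and algebraic centres of $\GD$ agree for abelian $G$, and that for $G=\Z$ they reduce to $\Z$. To our knowledge, this is as far as the problem has been taken. Lau and Pym showed in \cite{laupym} that the largest semigroup compactification of any locally compact group $G$ has topological centre $G$. That theorem gives no upper bound for the centre of the quotient $\GD$.

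Our main result, Theorem~\ref{thm:main}, states that \emph{the topological centre of $\GD$ is the canonical image of $G$ whenever $G$ is locally compact and $\sigma$-compact}. This covers all countable groups, abelian or not, and all connected locally compact groups. In fact, left translation by an element outside the image of $G$ is never Borel measurable, which is the distal counterpart of a theorem of Glasner on $\beta G$ from the same article. It follows that $\GD$ determines $G$, up to the kernel of the canonical map (Corollary~\ref{cor:rigid}). For second countable $G$, we show in Theorem~\ref{thm:metric} that every metrisable minimal distal system has an extension of the same kind whose Ellis group has no continuous elements other than those of $G$.

The method comes from Rautio's description, in \cite{rautio}, of the Ellis group of the system
\begin{equation}\label{eq:weyl}
(x_1,x_2,x_3,\ldots)\mapsto(x_0x_1,x_1x_2,x_2x_3,\ldots)
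\end{equation}
on the infinite torus. There, equidistribution shows that each storey of the tower varies freely over the lower ones. The discontinuity of an element is then read off one storey higher, as a function of the free variable, and the topological centre turns out to be $\Z$. The tower \eqref{eq:weyl} is built from polynomial phases, which a general group need not possess. We show that both features can nevertheless be reproduced over any metrisable minimal system with more than one orbit, by means of functions that change slowly along orbits. The free storey is built in Lemma~\ref{lem:free}, and the storey above it in Theorem~\ref{thm:tower}.

The theorem of Lau and Pym holds without any restriction on the size of the group, and one might expect the same here. In the last section we show that this expectation is wrong. For the discrete group $G=\Alt(5)^{\N}$, the distal compactification coincides with the Bohr compactification, so its topological centre is the whole of $\GD$ and is strictly larger than $G$ (Theorem~\ref{thm:example}). We do not determine the centre for all groups that fail to be $\sigma$-compact. In particular, the case of uncountable discrete abelian groups is left open.

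\section{Preliminaries}

Spaces and groups are Hausdorff throughout, and $G$ is a locally compact group with identity $1$. We write $\N=\{1,2,\ldots\}$, $\T$ for the multiplicative circle group, and $\ee(t)=e^{2\pi i t}$ for $t\in\R$. The algebra of continuous complex functions on a compact space $X$ is $\cC(X)$. A semigroup $E$ with a topology is \emph{right topological} if all the maps $\rho_p(q)=qp$ are continuous. With $\lambda_p(q)=pq$, its \emph{topological centre} is
\[
\Lambda(E)=\set{p\in E}{\lambda_p\text{ is continuous}}.
\]

Our references for topological dynamics are \cite{auslander} and \cite{devries}. A \emph{system} is a non-empty compact space $X$ with a jointly continuous left action of $G$. It is \emph{minimal} if every orbit is dense. Its \emph{enveloping semigroup} $E(X)$ is the closure in $X^X$ of the maps $x\mapsto gx$, $g\in G$. The system is \emph{distal} if the orbit closure of a pair of distinct points never meets the diagonal. In this case $E(X)$ is a group, the \emph{Ellis group}, and every orbit closure in $X$ is minimal. Distality passes to products, subsystems, factors and inverse limits.

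A factor map $X\to Y$, that is, a continuous equivariant surjection, induces a surjective homomorphism $E(X)\to E(Y)$. We use it to let $E(X)$ act on $Y$. Since factor maps are quotient maps, a continuous element of $E(X)$ acts continuously on each factor of $X$. If $X$ is minimal, it is a factor of $E(X)$, and so $\Lambda(E(X))$ consists exactly of the continuous maps in $E(X)$.

The \emph{distal compactification} of $G$ (see \cite{bjm}) is a compact right topological group $\GD$ together with a continuous homomorphism $\iota\colon G\to\GD$ whose image is dense and contained in $\Lambda(\GD)$. Under the action $gq=\iota(g)q$, it is a minimal distal system with Ellis group $\{\lambda_p\}_{p\in\GD}$, and every minimal distal system is one of its factors. Thus each $p\in\GD$ acts on every minimal distal system, as the pointwise limit of any net $(g_\alpha)$ in $G$ with $\iota(g_\alpha)\to p$. The Bohr compactification is one of these systems. Hence $\iota$ is injective if, for example, $G$ is abelian, or discrete and residually finite.

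Suppose that $G$ is $\sigma$-compact and that $X$ is a system. The translates of a function in $\cC(X)$ form a $\sigma$-compact, hence separable, subset of $\cC(X)$. Consequently, any countable family in $\cC(X)$ comes from a metrisable factor of $X$.

Next, we recall the basic facts on skew products. A \emph{cocycle} on a system $X$ with values in an abelian topological group $K$ is a continuous map $\sigma\colon G\times X\to K$ with $\sigma(gh,x)=\sigma(g,hx)\sigma(h,x)$. Real cocycles are written additively. When $K$ is compact, $X\times_\sigma K$ denotes the space $X\times K$ with the action
\[
g(x,z)=(gx,\sigma(g,x)z).
\]
This action commutes with the translations $(x,z)k=(x,zk)$, $k\in K$, and it is distal if $X$ is distal. If a net $(g_\alpha)$ converges to $a$ in $E(X\times_\sigma K)$, then
\begin{equation}\label{eq:form}
a(x,z)=(ax,\sigma(a,x)z),\quad\text{where}\quad \sigma(a,x)=\lim_\alpha\sigma(g_\alpha,x).
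\end{equation}
The following criterion for minimality is classical (compare \cite{furstenberg61}).

\begin{lem}\label{lem:skew}
Let $X$ be a minimal system, let $x_0\in X$, and let $\sigma$ be a cocycle on $X$ with values in a compact abelian group $K$.
\begin{itemize}
\item[(i)] The set $\Gamma$ of those $k\in K$ for which $(x_0,k)$ is in the orbit closure of $(x_0,1)$ is a closed subgroup. If $\Gamma=K$, then $X\times_\sigma K$ is minimal.
\item[(ii)] If $K=\T$ and $X\times_\sigma\T$ is not minimal, there are $m\in\N$ and a continuous $F\colon X\to\T$ with $\sigma(g,x)^m=F(gx)/F(x)$ for all $g$ and $x$.
\end{itemize}
\end{lem}

\begin{proof}
A minimal subset $M$ of $X\times_\sigma K$ projects onto $X$, and after a translation we may assume that it contains $(x_0,1)$. The sets $Mk$ are minimal, so any two of them are equal or disjoint. It follows that $\Gamma=\set{k\in K}{Mk=M}$ and that each fibre of $M$ is a coset of $\Gamma$. This gives (i). In (ii), the group $\Gamma$ is finite, of order $m$, say. The formula $F(x)=z^m$, $(x,z)\in M$, then defines a function with a closed graph, and the invariance of $M$ gives the stated identity.
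\end{proof}

A map between compact metrisable spaces is \emph{universally measurable} if the preimage of each open set is measurable for the completion of every Borel probability measure.

\begin{lem}\label{lem:borel}
Let $p\in\GD$, and suppose that $\lambda_p$ is Borel measurable. Then $p$ acts as a universally measurable map on every metrisable minimal distal system.
\end{lem}

\begin{proof}
Let $Z$ be such a system, with a factor map $\pi\colon\GD\to Z$. Let $O\subseteq Z$ be open, and put $B=\set{z\in Z}{pz\in O}$. The set $\pi^{-1}(B)=\lambda_p^{-1}(\pi^{-1}(O))$ is Borel. By the Hahn--Banach and Riesz theorems, a Borel probability measure $\mu$ on $Z$ is the image of a regular Borel probability measure $\mu'$ on $\GD$. Choose $\sigma$-compact sets $P\subseteq\pi^{-1}(B)$ and $Q\subseteq\pi^{-1}(Z\setminus B)$ with $\mu'(P\cup Q)=1$. Then $\pi(P)\subseteq B\subseteq Z\setminus\pi(Q)$, and these two Borel sets have the same $\mu$-measure.
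\end{proof}

In the last section we need the following consequence of the structure theory of distal systems.

\begin{thm}\label{thm:structure}
Suppose that a discrete group $G$ has a minimal distal system that is not equicontinuous. Then there are a minimal system $Y$ and a compact topological group $K$ acting on $Y$ from the right, freely and jointly continuously, so that the two actions commute, $Y/K$ is equicontinuous, and $Y$ is not.
\end{thm}

Indeed, Furstenberg's structure theorem, proved without countability assumptions by Ellis in \cite{ellis}, provides a factor of the given system that is a proper equicontinuous extension of the maximal equicontinuous factor. Every equicontinuous extension of minimal systems is a factor of a minimal compact group extension of the same base (chapter 14 of \cite{auslander}, chapter V of \cite{devries}).

\section{Topological centres}

Throughout this section, $G$ is locally compact and $\sigma$-compact.

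\begin{notns}
Fix compact symmetric sets $K_1\subseteq K_2\subseteq\cdots$ whose interiors cover $G$. Put $|1|=0$, and for $g\neq1$ let $|g|$ be the least value of $i_1+\cdots+i_r$ for which $g\in K_{i_1}\cdots K_{i_r}$. Then $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$. The balls
\[
C_n=\set{g\in G}{|g|\leq n}
\]
are compact, and their interiors cover $G$.

For a function $f$ on a system $X$, we write $\partial f(g,x)=f(gx)-f(x)$. We say that $f$ has \emph{slope at most} $\delta$ if $|\partial f(g,x)|\leq\delta|g|$ for all $g\in G$ and $x\in X$.
\end{notns}

If the real functions $f_j\in\cC(X)$ have slopes at most $\delta_j$, where $\sum_j\delta_j<\infty$, then the series $\sum_j\partial f_j$ converges uniformly on each set $C_n\times X$, and its sum is a real cocycle. All our cocycles arise in this way, and their terms are supplied by the next lemma.

\begin{lem}\label{lem:tent}
Let $X$ be a system, $x\in X$ and $L\in\N$. If $D\subseteq X$ is closed and disjoint from $C_Lx$, there is a continuous function $f\colon X\to[0,1]$ of slope at most $1/L$ such that $f(x)=1$ and $f=0$ on $D$.
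\end{lem}

\begin{proof}
The compact set $C_LD$ does not contain $x$. Choose a continuous $u\colon X\to[0,1]$ that vanishes on $C_LD$ and has $u(x)=1$, and define
\[
f(y)=\sup_{g\in G}\left(u(gy)-\frac{|g|}{L}\right)=\max_{0\leq n\leq L}\left(\max_{g\in C_n}u(gy)-\frac{n}{L}\right).
\]
The two expressions agree because the term with $g=1$ is non-negative, while the terms with $|g|>L$ are negative. The second one shows that $f$ is continuous, that $u\leq f\leq1$, and that $f=0$ on $D$. The first one, together with $|gh|\leq|g|+|h|$, gives $f(hy)\leq f(y)+|h|/L$ for all $h\in G$ and $y\in X$. Applying this also to $h^{-1}$ and $hy$, we obtain the bound on the slope.
\end{proof}

We now build the free storey of the tower. It is an infinite torus whose coordinates move more and more slowly.

\begin{lem}\label{lem:free}
Let $X$ be a metrisable minimal system with more than one orbit. There is a cocycle $\sigma\colon G\times X\to\T^{\N}$ such that $Y=X\times_\sigma\T^{\N}$ is minimal and, for each $j\in\N$, the function $(x,z)\mapsto z_j$ on $Y$ has slope at most $2^{-j}$.
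\end{lem}

\begin{proof}
Fix a compatible metric $d$ and a point $x_0\in X$. Each compact set $C_nx$ is nowhere dense. Otherwise the orbit of $x$ would contain a non-empty open set, and by minimality it would be all of $X$.

Starting with $g_0=1$, we choose $g_n\in G$ and continuous functions $f_n\colon X\to[0,1]$ with $f_n(x_0)=0$, for $n\in\N$. Suppose that this has been done for all indices below $n$, and let $D_n=\{g_0x_0,\ldots,g_{n-1}x_0\}$. The orbit of $x_0$ is dense, and $C_{2^n}D_n$ is closed and nowhere dense, so there is $g_n\in G$ with
\[
d(g_nx_0,x_0)<\frac1n,\qquad \sum_{1\leq i<n}f_i(g_nx_0)<\frac1n,\qquad g_nx_0\notin C_{2^n}D_n.
\]
Lemma~\ref{lem:tent} gives a function $f_n$ of slope at most $2^{-n}$ that vanishes on $D_n$ and has $f_n(g_nx_0)=1$.

The real cocycle $c=\sum_n\partial f_n$ satisfies $|c(g,x)|\leq|g|$. Since $f_i(g_nx_0)=0$ for $i>n$, we have
\[
c(g_n,x_0)=1+\sum_{1\leq i<n}f_i(g_nx_0)\longrightarrow1.
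\]
Choose numbers $0<\theta_j<2^{-j}/(2\pi)$ so that $1,\theta_1,\theta_2,\ldots$ are linearly independent over $\Q$, and put
\[
\sigma(g,x)=\bigl(\ee(\theta_jc(g,x))\bigr)_{j=1}^\infty.
\]
The estimate $|\ee(\theta_jc(g,x))-1|\leq2\pi\theta_j|g|$ gives the bound on the slopes. Moreover, $g_n(x_0,1)\to(x_0,\zeta)$, where $\zeta=(\ee(\theta_j))_{j=1}^\infty$. By linear independence, no non-trivial character of $\T^{\N}$ takes the value $1$ at $\zeta$, so $\zeta$ generates a dense subgroup. Hence $Y$ is minimal by Lemma~\ref{lem:skew}(i).
\end{proof}

The next lemma shows that one sequence of slowly changing functions distinguishes a given point from all points outside its orbit.

\begin{lem}\label{lem:orbit}
Let $X$ be a metrisable system, and let $x_0\in X$. There are continuous functions $f_j\colon X\to[0,1]$, $j\in\N$, such that $f_j$ has slope at most $2^{-j}$, $f_j(x_0)=1$, and every $x\in X\setminus Gx_0$ satisfies $f_j(x)=0$ for infinitely many $j$.
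\end{lem}

\begin{proof}
Fix a compatible metric $d$, and put $O_j=C_{2^j}x_0$. Choose relatively compact open neighbourhoods $U_j$ of the identity with $U_{j+1}^2\subseteq U_j$. The condition $hx_0\in U_jgx_0$ says that $hsg^{-1}\in U_j$ for some $s$ in the stabiliser of $x_0$, so it defines an open set of pairs $(g,h)$. Therefore, the set
\[
\set{(g,h)\in C_{2^j}\times C_{2^{j+1}}}{hx_0\notin U_jgx_0}
\]
is compact. The continuous function $d(gx_0,hx_0)$ is positive on it. Thus we can find positive numbers $r_j$, decreasing to $0$, such that
\begin{equation}\label{eq:near}
y\in O_j,\quad y'\in O_{j+1},\quad d(y,y')<2r_j\quad\Longrightarrow\quad y'\in U_jy.
\end{equation}
Let $f_j$ be given by Lemma~\ref{lem:tent} for the point $x_0$, the number $L=2^j$ and the set $D=\set{x\in X}{d(x,O_j)\geq r_j}$.

Suppose that $f_j(x)\neq0$ for all $j\geq i$. For these $j$, choose $y_j\in O_j$ with $d(x,y_j)<r_j$. By \eqref{eq:near}, we have $y_{j+1}\in U_jy_j$, and hence
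\[
y_{j+1}\in U_jU_{j-1}\cdots U_i\,y_i\subseteq U_i^2y_i.
\]
It follows that $x=\lim_jy_j$ belongs to the compact set $\ov{U_i^2}\,y_i\subseteq Gx_0$.
\end{proof}

We can now add the storey on which the discontinuities appear. Distality is not needed for this.

\begin{thm}\label{thm:tower}
Let $X$ be a metrisable minimal system with more than one orbit, and let $x_0\in X$. There is a minimal system of the form
\[
Z=(X\times_\sigma\T^{\N})\times_\tau\T
\]
such that no $a\in E(Z)$ with $ax_0\notin Gx_0$ is universally measurable.
\end{thm}

\begin{proof}
Take $Y=X\times_\sigma\T^{\N}$ from Lemma~\ref{lem:free} and the functions $f_j$ from Lemma~\ref{lem:orbit}. The function
\[
F_j(x,z)=f_j(x)\re z_j
\]
on $Y$ has slope at most $2^{1-j}$, since both of its factors are bounded by $1$ and have slope at most $2^{-j}$. We may therefore define a cocycle
\[
\tau(g,y)=\ee\Bigl(\sum_{j=1}^\infty\partial F_j(g,y)\Bigr)
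\]
on $Y$, and we put $Z=Y\times_\tau\T$.

Let $\kappa_j\in\T^{\N}$ have $-1$ as its $j$th coordinate and $1$ elsewhere. Translation by $\kappa_j$ commutes with the action of $G$ on $Y$. It changes the sign of $F_j$ and preserves $F_i$ for $i\neq j$. Hence
\begin{equation}\label{eq:flip}
\tau(g,y\kappa_j)=\tau(g,y)\,\ee\bigl(2F_j(y)-2F_j(gy)\bigr)
\end{equation}
for all $g\in G$ and $y\in Y$. As $F_j$ is continuous, we can pass to limits, and \eqref{eq:flip} remains true with any $a\in E(Z)$ in place of $g$.

Fix $a\in E(Z)$ with $ax_0\notin Gx_0$, and define $\varphi\colon\T^{\N}\to\T$ by $\varphi(z)=\tau(a,(x_0,z))$. The set $J=\set{j\in\N}{f_j(ax_0)=0}$ is infinite. For $j\in J$, the function $F_j$ vanishes on the whole fibre over $ax_0$, so \eqref{eq:flip} gives
\begin{equation}\label{eq:wild}
\varphi(z\kappa_j)=\varphi(z)\,\ee(2\re z_j)\qquad(z\in\T^{\N},\ j\in J).
\end{equation}
We claim that $\varphi^m$ is not Haar measurable for any $m\in\N$. If it were, then \eqref{eq:wild} would give
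\[
\int_{\T^{\N}}\bigl|\varphi(z\kappa_j)^m-\varphi(z)^m\bigr|\,dz=\int_{\T}\bigl|\ee(2m\re w)-1\bigr|\,dw
\]
for $j\in J$. The right side is a positive number independent of $j$. The left side tends to $0$, because $\kappa_j\to1$ and translation is continuous in $L^1(\T^{\N})$. This proves the claim. Since $\varphi(z)$ is the last coordinate of $a(x_0,z,1)$, the map $a$ is not measurable for the completed Haar measure carried by $\{x_0\}\times\T^{\N}\times\{1\}$.

It remains to prove that $Z$ is minimal. There is at least one element $a$ as above, because $E(Z)x_0=X\neq Gx_0$. If $Z$ were not minimal, Lemma~\ref{lem:skew}(ii) would provide $m\in\N$ and a continuous $F\colon Y\to\T$ with $\tau(g,y)^m=F(gy)/F(y)$. Passing to the limit and using \eqref{eq:form}, we would get
\[
\varphi(z)^m=\frac{F(ax_0,\sigma(a,x_0)z)}{F(x_0,z)}.
\]
This is a continuous function of $z$, contrary to the claim.
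\end{proof}

The main theorem is obtained by applying this construction to a suitable factor of $\GD$.

\begin{thm}\label{thm:main}
Let $G$ be a $\sigma$-compact locally compact group. For $p\in\GD$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $p\in\iota(G)$;
\item[(ii)] $\lambda_p$ is continuous;
\item[(iii)] $\lambda_p$ is Borel measurable.
\end{itemize}
In particular, $\Lambda(\GD)=\iota(G)$.
\end{thm}

\begin{proof}
Only the implication from (iii) to (i) needs a proof. Suppose that $p\notin\iota(G)$. For each $n\in\N$, choose $u_n\in\cC(\GD)$ that vanishes on the compact set $\iota(C_n)$ and has $u_n(p)=1$. Let $X$ be a metrisable factor of $\GD$ on which all the $u_n$ are defined, and let $x_0\in X$ be the image of the identity. Then $u_n$ separates $px_0$ from $C_nx_0$, so $px_0\notin Gx_0$.

In particular, $X$ has more than one orbit, and we can form the system $Z$ of Theorem~\ref{thm:tower}. It is metrisable and minimal, and it is distal because $X$ is. Thus $p$ acts on $Z$ as an element $a\in E(Z)$ with $ax_0=px_0\notin Gx_0$. This map is not universally measurable, so $\lambda_p$ is not Borel measurable by Lemma~\ref{lem:borel}.
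\end{proof}

\begin{cor}\label{cor:rigid}
Let $G$ and $H$ be $\sigma$-compact locally compact groups, with canonical maps $\iota_G$ and $\iota_H$.
\begin{itemize}
\item[(i)] The algebraic centre of $\GD$ is the algebraic centre of $\iota_G(G)$.
\item[(ii)] Every topological isomorphism $\GD\to H^{\cD}$ restricts to an isomorphism of the locally compact groups $G/\ker\iota_G$ and $H/\ker\iota_H$.
\end{itemize}
\end{cor}

\begin{proof}
If $p$ is central in $\GD$, then $\lambda_p=\rho_p$ is continuous, so $p\in\iota_G(G)$. Conversely, if $p$ is central in $\iota_G(G)$, the continuous maps $\lambda_p$ and $\rho_p$ agree on a dense set. This proves (i).

A topological isomorphism preserves topological centres, so it induces a group isomorphism between the two quotients in (ii). The graph of the latter is closed, since $\iota_G$ and $\iota_H$ are continuous. It is therefore a $\sigma$-compact locally compact group, and its projections onto the two quotients are homeomorphisms by the open mapping theorem (5.29 in \cite{hewittross}).
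\end{proof}

The system \eqref{eq:weyl} is metrisable, and its Ellis group has topological centre $\Z$ (Theorem 3.8 in \cite{rautio}). By repeating our construction infinitely often, we obtain such systems for every second countable group and above any prescribed metrisable base.

\begin{thm}\label{thm:metric}
Let $G$ be a second countable locally compact group. Every metrisable minimal distal system $X$ is a factor of a metrisable minimal distal system $X_\infty$ for which $\Lambda(E(X_\infty))$ is the image of $G$.
\end{thm}

\begin{proof}
Let $N=\ker\iota$. This group acts trivially on every minimal distal system. Its complement is covered by the open sets $\set{g\in G}{u(\iota(g))\neq u(\iota(1))}$, $u\in\cC(\GD)$, and hence by countably many of them. Thus $\GD$ has a metrisable factor $X_0$ that extends $X$ and on which only the elements of $N$ act trivially.

Suppose that a metrisable minimal distal system $X_n$ has been defined. Let $\xi_n\in X_n^{\N}$ be a sequence that is dense in $X_n$, and let $X_n'$ be its orbit closure under the diagonal action. This system is metrisable, minimal and distal, and it extends $X_n$ through the first coordinate. If it is a single orbit, put $X_{n+1}=X_n'$. Otherwise, let $X_{n+1}$ be the extension of $X_n'$ given by Theorem~\ref{thm:tower} for the point $\xi_n$. Let $X_\infty$ be the inverse limit of the systems $X_n$.

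Suppose that $a\in E(X_\infty)$ is continuous. It acts continuously on $X_{n+1}$, so in either case $a\xi_n=g_n\xi_n$ for some $g_n\in G$. The action of $a$ on $X_n'$ is its action on $X_n$ applied in each coordinate. Hence the continuous maps $a$ and $g_n$ agree on a dense subset of $X_n$, and so on all of $X_n$. In particular, $g_n$ and $g_0$ agree on $X_0$, which means that $g_n\in g_0N$. Therefore $a$ agrees with $g_0$ on every $X_n$, and thus on $X_\infty$.
\end{proof}

\begin{rems}
Lemma~\ref{lem:free} plays the part of Lemma 3.5 in \cite{rautio}, which in turn generalises a lemma of Namioka \cite{namioka}. The function $\varphi$ in \eqref{eq:wild} replaces the discontinuous endomorphisms of $\T$ that are used in the proof of Theorem 3.7 in \cite{rautio}. Our proof of its non-measurability is of the same kind as the proof that a free ultrafilter is non-measurable, the fact behind Glasner's theorem on $\beta G$ in \cite{glasner}.

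The auxiliary devices also have precedents. Minimal skew products were obtained from limits of coboundaries by Furstenberg \cite{furstenberg61} and by Glasner and Weiss \cite{glasnerweiss}. The formula in Lemma~\ref{lem:tent} is McShane's \cite{mcshane}, applied along orbits. Lemma~\ref{lem:orbit} resembles the characterisation of countable subgroups of the circle by sequences of characters in \cite{bds}.
\end{rems}

\section{An uncountable group}

If all minimal distal systems of a countable group $G$ are equicontinuous, then $\GD$ is a topological group. By Theorem~\ref{thm:main}, it is then countable, and hence finite. We shall see that an uncountable group can behave quite differently.

\begin{notns}
In this section, $S=\Alt(5)$, and $G=S^{\N}$ is the full direct power with the discrete topology. We use the facts that $S$ is a finite non-abelian simple group and that each of its elements is a commutator. For $A\subseteq\N$, let $G_A$ be the normal subgroup of those $g\in G$ that equal $1$ outside $A$. Note that $G_A$ and $G_B$ commute when $A$ and $B$ are disjoint. The closure of $A$ in $\beta\N$ is denoted by $\ov A$, and we identify each $g\in G$ with its continuous extension $\beta\N\to S$. For every finite set $F\subseteq\beta\N$, the restriction map $G\to S^F$ is surjective.
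\end{notns}

\begin{defns}
A \emph{submeasure} is a monotone, subadditive function $\nu$ from the subsets of $\N$ to $[0,\infty)$ with $\nu(\emptyset)=0$. It is \emph{exhaustive} if $\nu(A_n)\to0$ for every sequence of disjoint sets $A_n$. We call it \emph{tight} if, for each $\eps>0$, there is a finite set $F\subseteq\beta\N$ such that $\nu(A)\leq\eps$ whenever $\ov A\cap F=\emptyset$. To a bounded scalar or matrix-valued function $f$ on $G$ we attach the submeasure
\[
\nu_f(A)=\sup\set{\|f(kg)-f(g)\|}{k\in G_A,\ g\in G},
\]
where matrices are given the operator norm.
\end{defns}

Disjoint subsets of $\N$ have disjoint closures, so tight submeasures are exhaustive. We begin by identifying the almost periodic functions on $G$, using the familiar description of its normal subgroups.

\begin{prop}\label{prop:bohr}
The Bohr compactification of $G$ is $S^{\beta\N}$. In particular, $\nu_f$ is tight for every almost periodic function $f$ on $G$.
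\end{prop}

\begin{proof}
The group $G$ is dense in $S^{\beta\N}$, so it suffices to show that each finite-dimensional unitary representation of $G$ factors through $S^F$ for a finite set $F\subseteq\beta\N$. By Burnside's theorem, a group of complex matrices of finite exponent is finite. Hence the kernel $N$ of the representation has finite index.

Let $\cI$ be the ideal of those sets $A$ with $G_A\subseteq N$. Suppose that $g\in N$ has a constant value other than $1$ on a non-empty set $B$, and let $S_B\cong S$ be the group of elements of $G_B$ that are constant on $B$. Taking commutators of $g$ with elements of $S_B$, we see that $N\cap S_B$ is non-trivial, so $S_B\subseteq N$ by simplicity. The same applies to the non-empty subsets of $B$, and the resulting groups generate $G_B$. It follows that the support of every $g\in N$ is in $\cI$, that is, $N=\bigcup_{A\in\cI}G_A$. Since $N$ has finite index, the Boolean algebra of subsets of $\N$ modulo $\cI$ is finite. Thus $\cI=\set{A}{\ov A\cap F=\emptyset}$ for some finite $F\subseteq\beta\N$, and $N$ is the kernel of $G\to S^F$.

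The last assertion expresses the uniform continuity of $f$ on $S^{\beta\N}$.
\end{proof}

\begin{lem}\label{lem:tight}
If a submeasure $\nu$ is exhaustive and is the supremum of a family of tight submeasures, then $\nu$ is tight.
\end{lem}

\begin{proof}
Suppose not. Then there is $\eps>0$ such that, for each finite $F\subseteq\beta\N$, some member $\mu$ of the family satisfies $\mu(A)>3\eps$ for a set $A$ with $\ov A\cap F=\emptyset$. Let $F'$ be a finite set witnessing the tightness of $\mu$ for $\eps$. If $F'\cap\ov A\subseteq\ov B$, then $\mu(A\setminus B)\leq\eps$, and so $\nu(B)>2\eps$. The set $F'\cap\ov A$ is disjoint from $F$. Repeating this, we find disjoint finite sets $F_n\subseteq\beta\N$, $n\in\N$, such that
\begin{equation}\label{eq:heavy}
\nu(B)>2\eps\quad\text{whenever}\quad F_n\subseteq\ov B.
\end{equation}

For each $n$, there is a set $A_n$ with $F_n\subseteq\ov{A_n}$ such that $\nu(B)\leq2^{-n}\eps$ for all $B\subseteq A_n$ with $\ov B\cap F_n=\emptyset$. Indeed, we start from $\N$ and keep removing sets $B$ that violate this condition. The process stops because $\nu$ is exhaustive.

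Put $A_n'=A_n\setminus\bigcup_{i<n}A_i$, and fix $n$. For $i<n$, choose $B_i\subseteq A_i$ so that $\ov{B_i}$ contains $F_n\cap\ov{A_i}$ and misses $F_i$. The closure of $A_n'\cup\bigcup_{i<n}B_i$ contains $F_n$, so \eqref{eq:heavy} yields
\[
\nu(A_n')>2\eps-\sum_{1\leq i<n}2^{-i}\eps>\eps.
\]
Since the sets $A_n'$ are disjoint, this contradicts exhaustivity.
\end{proof}

The following lemma says that a tower like that of the previous section cannot get past the Bohr compactification of $G$.

\begin{lem}\label{lem:ap}
Let $h$ be a function from $G$ to a unitary group $U(d)$. Suppose that, for each $k\in G$, the function $\sigma_k(g)=h(kg)h(g)^{-1}$ is almost periodic. Then $h$ is almost periodic.
\end{lem}

\begin{proof}
Write $\mu_k=\nu_{\sigma_k}$. By Proposition~\ref{prop:bohr}, each $\mu_k$ is tight, and hence exhaustive. Define a pseudometric on $G$ by $\delta(g,g')=\|h(g)-h(g')\|$. We have
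\begin{equation}\label{eq:displace}
\delta(kg,g)=\|\sigma_k(g)-I\|,
\end{equation}
which is an almost periodic function of $g$. The identity
\[
h(kg)-h(kg')=\sigma_k(g)\bigl(h(g)-h(g')\bigr)+\bigl(\sigma_k(g)-\sigma_k(g')\bigr)h(g')
\]
shows that
\begin{equation}\label{eq:almost}
|\delta(kg,kg')-\delta(g,g')|\leq\mu_k(A)\quad\text{whenever}\quad g'\in G_Ag.
\end{equation}
For $B\subseteq\N$, put
\[
\eta(B)=\sup\set{|\delta(alg,ag)-\delta(lg,g)|}{a,l\in G_B,\ g\in G}.
\]

\emph{Step 1: if the sets $B_n$ are disjoint, then $\eta(B_n)\to0$.} Suppose not. After passing to a subsequence, we find $\eps>0$, $a_n,l_n\in G_{B_n}$ and $g_n\in G$ with
\begin{equation}\label{eq:defect}
|\delta(a_nl_ng_n,a_ng_n)-\delta(l_ng_n,g_n)|>3\eps
\end{equation}
for all $n$. Let $l_n'=a_nl_na_n^{-1}$. We choose infinite sets $\N=V_0\supseteq V_1\supseteq\cdots$ and numbers $n_j\in V_{j-1}$ with $n_j<\min V_j$ so that, writing $b_j=a_{n_1}\cdots a_{n_{j-1}}$ and $W_j=\bigcup_{n\in V_j}B_n$, we have
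\begin{equation}\label{eq:hump}
\mu_{b_j}(B_{n_j})\leq\eps,\qquad \mu_{l'_{n_j}}(W_j)\leq\eps.
\end{equation}
The first inequality holds for all large $n_j$ by exhaustivity. For the second, split the part of $V_{j-1}$ above $n_j$ into infinitely many infinite sets. By exhaustivity again, one of them can serve as $V_j$.

Let $a\in G$ agree with $a_{n_j}$ on $B_{n_j}$ for every $j$ and equal $1$ elsewhere. Fix $j$, and write $n=n_j$. Then $a=b_jca_n$ for some $c\in G_{W_j}$, and $c$ commutes with $l_n'$. By \eqref{eq:almost} and \eqref{eq:hump}, the number $\delta(al_ng_n,ag_n)$ is within $\eps$ of
\[
\delta(ca_nl_ng_n,ca_ng_n)=\|\sigma_{l_n'}(ca_ng_n)-I\|.
\]
By \eqref{eq:hump}, this is in turn within $\eps$ of
\[
\|\sigma_{l_n'}(a_ng_n)-I\|=\delta(a_nl_ng_n,a_ng_n).
\]
Now \eqref{eq:defect} gives $|\delta(al_ng_n,ag_n)-\delta(l_ng_n,g_n)|>\eps$, so $\mu_a(B_{n_j})>\eps$ by \eqref{eq:almost}. As this holds for all $j$, it contradicts the exhaustivity of $\mu_a$.

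\emph{Step 2: $\nu_h$ is exhaustive.} Suppose that there are $\eps>0$ and disjoint sets $A_n$ with $\nu_h(A_n)>2\eps$ for all $n$. We first show that, for any $r$ and $n_0$, there are numbers $n_0<n_1<\cdots<n_r$, elements $k_i\in G_{A_{n_i}}$ and a single $g\in G$ such that
\begin{equation}\label{eq:common}
\delta(k_ig,g)>\eps\qquad(1\leq i\leq r).
\end{equation}
For $r=0$ there is nothing to prove. Assume that \eqref{eq:common} holds. By \eqref{eq:displace} and Proposition~\ref{prop:bohr}, it continues to hold when $g$ is replaced by any element that agrees with $g$ on a certain finite set $F\subseteq\beta\N$. Choose a finite set $P\subseteq G$ that restricts onto $S^F$, and then $n>n_r$ so large that $\mu_c(A_n)<\eps$ for all $c\in P$. Pick $k\in G_{A_n}$ and $g'\in G$ with $\delta(kg',g')>2\eps$, and pick $c\in P$ so that $cg'$ agrees with $g$ on $F$. By \eqref{eq:almost}, we have $\delta(ckg',cg')>\eps$. Thus \eqref{eq:common} holds for $r+1$ with $n_{r+1}=n$, $k_{r+1}=ckc^{-1}$, and $cg'$ in place of $g$.

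Let $t=\eps/11$, partition $U(d)$ into $M$ sets of diameter at most $t$, and put $r=2M^2+1$. By increasing $n_0$, we can make infinitely many choices in \eqref{eq:common} for which the sets $B=A_{n_1}\cup\cdots\cup A_{n_r}$ are disjoint. By Step 1, one of them has $\eta(B)\leq t$. Fix this choice, and put $\ell(u)=\delta(ug,g)$. For $u,v\in G_B$, the definition of $\eta$ gives
\begin{equation}\label{eq:length}
\ell(uv)\leq\ell(u)+\ell(v)+t,\qquad \ell(u^{-1}v)\leq\delta(vg,ug)+t.
\end{equation}
Write $k_i=u_iv_iu_i^{-1}v_i^{-1}$ with $u_i,v_i\in G_{A_{n_i}}$. By the choice of $r$, there are three distinct indices $i,j,m$ for which $\delta(u_ig,u_jg)\leq t$ and $\delta(v_ig,v_mg)\leq t$. Put $u=u_j^{-1}u_i$ and $v=v_m^{-1}v_i$. By \eqref{eq:length}, the function $\ell$ is at most $2t$ at $u^{\pm1}$ and $v^{\pm1}$. Outside $A_{n_i}$, the supports of $u$ and $v$ are disjoint, so $uvu^{-1}v^{-1}=k_i$. Using \eqref{eq:length} again, we get $\ell(k_i)\leq8t+3t=\eps$, contrary to \eqref{eq:common}.

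\emph{Step 3: $h$ is almost periodic.} Since the groups $G_A$ are normal, we have $\mu_k\leq2\nu_h$ for every $k\in G$. By Step 2 and Lemma~\ref{lem:tight}, the submeasure $\sup_k\mu_k$ is tight. Hence, for each $\eps>0$, there is a finite $F\subseteq\beta\N$ such that
\[
\sup_{k\in G}\|\sigma_k(g)-\sigma_k(g')\|\leq\eps
\]
whenever $g$ and $g'$ agree on $F$. In other words, the functions $k\mapsto\sigma_k(g)$, $g\in G$, form a totally bounded set in the uniform norm. As $h(kg)=\sigma_k(g)h(g)$ and $U(d)$ is compact, the right translates of $h$ also form a totally bounded set.
\end{proof}

\begin{thm}\label{thm:example}
Every minimal distal system of the discrete group $G=\Alt(5)^{\N}$ is equicontinuous. Consequently,
\[
\Lambda(\GD)=\GD=\Alt(5)^{\beta\N}\neq\iota(G).
\]
\end{thm}

\begin{proof}
Suppose that the first assertion fails, and take $Y$ and $K$ from Theorem~\ref{thm:structure}. The minimal equicontinuous system $X=Y/K$ is a homogeneous space of the profinite group $S^{\beta\N}$, so it is zero-dimensional.

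Let $\pi\colon K\to U(d)$ be a continuous representation. We claim that there is a continuous $\Phi\colon Y\to U(d)$ with
\begin{equation}\label{eq:equivariant}
\Phi(y\kappa)=\Phi(y)\pi(\kappa)\qquad(y\in Y,\ \kappa\in K).
\end{equation}
Given $y_1\in Y$, extend the map $y_1\kappa\mapsto\pi(\kappa)$ to a continuous matrix-valued function $\Psi_0$ on $Y$, and put $\Psi(y)=\int_K\Psi_0(y\kappa)\pi(\kappa)^{-1}\,d\kappa$. This function satisfies \eqref{eq:equivariant}, and $\Psi(y_1)=I$. On the $K$-invariant open set where it is invertible, $(\Psi\Psi^*)^{-1/2}\Psi$ is a unitary solution of \eqref{eq:equivariant}. Such local solutions can be patched together along a finite clopen partition of $X$, which proves the claim.

Fix $y_0\in Y$, and put $h(g)=\Phi(gy_0)$. For $k\in G$, the function $y\mapsto\Phi(ky)\Phi(y)^{-1}$ is $K$-invariant, so it comes from the equicontinuous system $X$. Thus $h$ satisfies the hypothesis of Lemma~\ref{lem:ap}, and it is almost periodic.

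Consider the closed self-adjoint algebra of those $f\in\cC(Y)$ for which $g\mapsto f(gy_0)$ is almost periodic. It contains $\cC(X)$ and the entries of the functions $\Phi$, for all $\pi$. The representations $\pi$ separate the points of $K$, so this algebra separates the points of $Y$ and equals $\cC(Y)$. Hence $Y$ is a factor of the Bohr compactification, and it is equicontinuous. This is a contradiction.

It follows that $\GD$ is the Bohr compactification of $G$, which is the topological group $S^{\beta\N}$ by Proposition~\ref{prop:bohr}. The subgroup $\iota(G)$ is proper, since it consists only of the continuous functions $\beta\N\to S$.
\end{proof}

\begin{rems}
The choice of group was suggested by the work of Koppelberg and Tits \cite{kt} and of Cornulier \cite{cornulier} on infinite powers of finite perfect groups, where commutators are likewise used to localise to subsets of the index set. Cornulier proves that every length function on such a group is bounded, which already rules out the slowly changing functions of Section 3. Lemma~\ref{lem:tight} and Step 1 above adapt the sliding hump arguments that are customary for finitely additive measures (see chapter I of \cite{diesteluhl}). The element $a$ in Step 1 shows why the full power is needed. For the restricted power of $\Alt(5)$, which is countable, Theorem~\ref{thm:main} says that the topological centre is just the group itself.
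\end{rems}

\end{document}
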